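\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\ch}{ch}
\newcommand{\PID}{\mathrm{PID}}

\title{Positive partition relations and the bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, under the P-ideal dichotomy, the relation
$\omega_1\rightarrow(\omega_1,\alpha)^2$ holds for all countable $\alpha$
if and only if $\mathfrak b>\omega_1$. This solves a problem of Raghavan and
Todorcevic. We also show that the relation follows from the principle used
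to destroy S-spaces, and that it is consistent with
$2^{\aleph_0}<2^{\aleph_1}$.
\end{abstract}

\maketitle

\section{Introduction}

The relation $\omega_1\rightarrow(\omega_1,\alpha)^2$ says that every graph
on $\omega_1$ has an uncountable independent set or a clique of order type
$\alpha$. It holds for $\alpha=\omega+1$ \cite{ER}. It fails for
$\alpha=\omega+2$ under CH \cite{Hajnal}, and even under
$\mathfrak b=\omega_1$, a hypothesis that also yields an S-space
\cite[Chapter 2]{T89}. In the paper that established the consistency of
there being no S-spaces, Todorcevic \cite{T83} showed that the relation can
hold for all $\alpha<\omega_1$. Dow and Shelah \cite{DS} proved that the
absence of S-spaces puts no upper bound on the continuum. We are concerned
with the opposite question for the partition relation: how much does it
require of the reals?

The P-ideal dichotomy, $\PID$, is the usual base theory for such questions
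\cite{T11}, since it follows from PFA and is consistent with CH
\cite{AT,T00}. Todorcevic showed that $\PID+\mathfrak p>\omega_1$ implies
the relation for all countable $\alpha$ (see \cite{RT}). Raghavan and
Todorcevic \cite{RT} proved that it also holds after forcing with a coherent
Souslin tree $S$ over a model of PFA$(S)$, where $\mathfrak p=\omega_1$.
They left the problem of finding the cardinal invariant that captures the
relation. We show that it is $\mathfrak b$.

\begin{theorem}\label{main}
Assume $\PID$. The following are equivalent:
\begin{enumerate}
\item $\mathfrak b>\omega_1$,
\item $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$,
\item $\omega_1\rightarrow(\omega_1,\omega+2)^2$.
\end{enumerate}
\end{theorem}

The new implication is from (1) to (2), and the plan of its proof is as
follows. In Section \ref{sectall} we use $\PID$ to show that a graph with no
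uncountable independent set has a property that we call tallness. In Section
\ref{seccliques} we show, from $\mathfrak b>\omega_1$ alone, that a tall
graph has cliques of every countable order type. When
$\mathfrak p>\omega_1$ one can use pseudo-intersections to join an infinite
clique to uncountably many vertices, and then continue among those vertices.
That step is not available here. Instead all the blocks of the clique are
thinned out together, one node at a time, in the spirit of \cite{BH}. To
keep an unfinished block compatible with the blocks below it, we attach to
it the neighborhood of an imaginary vertex at its limit. This set has to
satisfy $\aleph_1$ many $G_\delta$ conditions. We meet them with one
dominating function, adapting Rothberger's argument \cite{Roth} that sets of
reals of size less than $\mathfrak b$ are $\lambda$-sets.

The last two sections give further applications. The relation follows in
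ZFC from the statement that every S-space task, in the sense of \cite{DS},
has an uncountable free set (Theorem \ref{tasks}). It is also consistent
with $2^{\aleph_0}<2^{\aleph_1}$ (Theorem \ref{weakCH}), an inequality that
fails both under $\mathfrak p>\omega_1$ and in the model of \cite{RT}.

\section{Tall graphs}\label{sectall}

Throughout, $G$ is a graph on $\omega_1$ and $N(\beta)$ is the set of
vertices adjacent to $\beta$. We use $\mathfrak b>\omega_1$ in the following
form: given at most $\aleph_1$ functions from a countable set into $\omega$,
there is one function that is above each of them at all but finitely many
arguments.

An ideal $\mathcal I$ of countable subsets of a set $S$, containing the
finite sets, is a P-ideal if for all $\{Z_n:n\in\omega\}\subset\mathcal I$
there is a $Z\in\mathcal I$ with each $Z_n\setminus Z$ finite. $\PID$ states
that, for every such $\mathcal I$, either there is an uncountable
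$B\subset S$ with $[B]^{\aleph_0}\subset\mathcal I$, or $S$ is a countable
union of sets having no infinite subset in $\mathcal I$. We only need this
for $|S|=\aleph_1$.

\begin{definition}\label{deftall}
For an uncountable $E\subset\omega_1$, let $\mathcal I_E$ be the ideal of
those countable $Z\subset E$ such that $Z\cap N(\beta)$ is finite for all but
countably many $\beta\in E$. An uncountable $A\subset E$ is tall in $E$ if
\begin{enumerate}
\item no infinite subset of $A$ is in $\mathcal I_E$, and
\item each element of $A$ is adjacent to uncountably many elements of $E$.
\end{enumerate}
The graph $G$ is tall if every uncountable $E\subset\omega_1$ has a subset
that is tall in $E$.
\end{definition}

\begin{remark}\label{finite}
If $A$ satisfies (1), then only finitely many of its elements violate (2),
since any countable set of such elements is in $\mathcal I_E$. Deleting them
leaves a set that is tall in $E$.
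\end{remark}

The next two lemmas are standard arguments from applications of $\PID$.

\begin{lemma}\label{pideal}
If $\mathfrak b>\omega_1$, then $\mathcal I_E$ is a P-ideal.
\end{lemma}

\begin{proof}
Let $\{Z_n:n\in\omega\}\subset\mathcal I_E$ and write $\bigcup_nZ_n$ as an
increasing union of finite sets $K_m$. For all but countably many
$\beta\in E$ there is an $f_\beta\in\omega^\omega$ such that
$Z_n\cap N(\beta)\subset K_{f_\beta(n)}$ for all $n$. If $h$ eventually
dominates every $f_\beta$, then $\bigcup_n(Z_n\setminus K_{h(n)})$ is in
$\mathcal I_E$.
\end{proof}

\begin{lemma}\label{inside}
If $B\subset E$ is uncountable and $[B]^{\aleph_0}\subset\mathcal I_E$, then
$G$ has an uncountable independent set.
\end{lemma}

\begin{proof}
Choose an increasing sequence $\{\beta_\nu:\nu<\omega_1\}\subset B$ so that
$N(\beta_\nu)\cap\{\beta_\mu:\mu<\nu\}$ is finite for each $\nu$. By the
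pressing down lemma there is a $\nu_0$ such that, for uncountably many
$\nu\geq\nu_0$, this finite set is contained in
$\{\beta_\mu:\mu<\nu_0\}$. The corresponding vertices $\beta_\nu$ are
pairwise non-adjacent.
\end{proof}

\begin{corollary}\label{pidtall}
Assume $\PID$ and $\mathfrak b>\omega_1$. If $G$ has no uncountable
independent set, then $G$ is tall.
\end{corollary}

\begin{proof}
Apply $\PID$ to $\mathcal I_E$. Lemma \ref{inside} excludes the first
alternative. One of the pieces in the second alternative is uncountable, and
Remark \ref{finite} applies to it.
\end{proof}

\section{Constructing cliques}\label{seccliques}

In this section we assume that $\mathfrak b>\omega_1$. We make no use of
$\PID$ until the final proof.

For a tree $T\subset\omega^{<\omega}$ and $s\in T$, let $\ch(s)$ be the set
of children, that is immediate successors, of $s$ in $T$. A node is a leaf
if it has no children, and an inner node otherwise.

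\begin{definition}
The only $0$-tree is $\{\emptyset\}$. For $0<\alpha<\omega_1$, a tree
$T\subset\omega^{<\omega}$ is an $\alpha$-tree if
\begin{enumerate}
\item $\langle n\rangle\in T$ for infinitely many $n$,
\item for each such $n$, the set $\{s:\langle n\rangle^\frown s\in T\}$ is
an $\alpha_n$-tree for some $\alpha_n<\alpha$,
\item for each $\gamma<\alpha$, all but finitely many $\alpha_n$ are at
least $\gamma$.
\end{enumerate}
A pruning of $T$ is a non-empty subtree which, along with any inner node of
$T$, contains infinitely many of its children. A labelling of $T$ is a
strictly increasing map from the leaves of $T$, ordered lexicographically,
into $\omega_1$.
\end{definition}

Induction on $\alpha$ shows that an $\alpha$-tree has no infinite branch,
that its leaves have order type $\omega^\alpha$, and that each of its
prunings is an $\alpha$-tree.

\begin{definition}
A forest is a finite, possibly empty, disjoint union of trees of the above
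kind. A family $\mathcal L$ of subsets of a forest is branching if, whenever
an inner node $r$ belongs to finitely many sets
$L_0,\dots,L_k\in\mathcal L$, the set $\ch(r)\cap L_0\cap\dots\cap L_k$ is
infinite.
\end{definition}

We first show that many vertices are adjacent to large parts of a given
tree. The diagonalization is the familiar one for iterated Fr\'echet ideals.

\begin{lemma}\label{one}
Let $A$ be tall in $E$ and let $\ell$ be a labelling of an $\alpha$-tree $T$
with values in $A$. Then for uncountably many $\beta\in E$ there is a
pruning of $T$ whose leaves all have their labels in $N(\beta)$.
\end{lemma}

\begin{proof}
For $\alpha=0$ this is clause (2) of Definition \ref{deftall}, so let
$\alpha>0$. Call a leaf $\beta$-good if its label is in $N(\beta)$.
Recursively, call an inner node $\beta$-good if infinitely many of its
children are. If the root is $\beta$-good, then the nodes all of whose
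initial segments are $\beta$-good form the required pruning.

Suppose then that there is a co-countable $E_0\subset E$ such that the root
is not $\beta$-good for any $\beta\in E_0$. For $\beta\in E_0$ choose a
function $f_\beta$ on the inner nodes so that, whenever $s$ is not
$\beta$-good, no child $s^\frown\langle m\rangle$ with $m\geq f_\beta(s)$ is
$\beta$-good. Let $h$ be above each $f_\beta$ at all but finitely many
nodes. For each $\langle n\rangle\in T$ choose a leaf $s_n$ extending
$\langle n\rangle$ such that $s_n(i)\geq h(s_n\restriction i)$ for
$1\leq i<|s_n|$.

Fix $\beta\in E_0$. For all but finitely many $n$ we have
$n\geq f_\beta(\emptyset)$, and also $f_\beta\leq h$ at all inner nodes
extending $\langle n\rangle$. For such $n$, no initial segment of $s_n$ is
$\beta$-good, and so $\ell(s_n)\notin N(\beta)$. Thus the labels
$\ell(s_n)$ form an infinite subset of $A$ that is in $\mathcal I_E$, a
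contradiction.
\end{proof}

\begin{lemma}\label{many}
Let $A$, $E$, $T$ and $\ell$ be as in Lemma \ref{one}. There are an
uncountable $E^*\subset E$ and prunings $\sigma(\beta)$ of $T$, for
$\beta\in E^*$, such that $\{\sigma(\beta):\beta\in E^*\}$ is branching and
every leaf of $\sigma(\beta)$ has its label in $N(\beta)$.
\end{lemma}

\begin{proof}
We choose $\beta_\nu$ and $\sigma(\beta_\nu)$ by recursion on
$\nu<\omega_1$. At stage $\nu$, the countably many prunings already chosen
form a branching family. So for each inner node $r$ there is an infinite
$C_r\subset\ch(r)$ that is almost contained in every $\sigma(\beta_\mu)$
with $\mu<\nu$ and $r\in\sigma(\beta_\mu)$. Let $T'$ be the pruning of $T$
obtained by starting at the root and keeping, at each inner node $r$, just
the children in $C_r$.

Apply Lemma \ref{one} to $T'$ to get a new $\beta_\nu\in E$ and a pruning
$\sigma(\beta_\nu)$ of $T'$. If $r\in\sigma(\beta_\nu)$ is an inner node,
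then its children in $\sigma(\beta_\nu)$ form an infinite subset of $C_r$.
Hence the enlarged family is branching.
\end{proof}

We come to the main construction. In its statement, one should think of
$\Sigma$ as a lower part of the clique that has yet to be pruned, and of
$\tau(\beta)$ as the part of $\Sigma$ that is usable together with $\beta$.
For an inner node $s$, the set $L_s$ plays the same role for the imaginary
vertex at the limit of the block $s$. It need not be a value of $\tau$.
Convergence of subsets of $\Sigma$ means pointwise convergence of their
characteristic functions.

\begin{proposition}\label{key}
Suppose that $G$ is tall and $\alpha<\omega_1$. Let $\Sigma$ be a forest and
$\mathcal L$ a branching family of at most $\aleph_1$ subsets of $\Sigma$.
Let $E\subset\omega_1$ be uncountable and $\tau:E\rightarrow\mathcal L$.
Then there are an $\alpha$-tree $T$, a labelling $\ell$ of $T$ whose range
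is a clique contained in $E$, and sets $L_s\subset\Sigma$ for $s\in T$, such
that
\begin{enumerate}
\item $L_s=\tau(\ell(s))$ for each leaf $s$,
\item for each inner node $s$, the sequence
$\langle L_t:t\in\ch(s)\rangle$ converges to $L_s$,
\item $\mathcal L\cup\{L_s:s\in T\}$ is branching.
\end{enumerate}
\end{proposition}

\begin{proof}
We note a consequence of (1) and (2). If all the sets $\tau(\beta)$ have the
same intersection with some finite set, then every $L_s$ has that
intersection with it as well.

The proof is by induction on $\alpha$. For $\alpha=0$ any element of $E$
serves as the label. Let $\alpha>0$, and fix ordinals $\alpha_n<\alpha$ that
are eventually at least $\gamma$ for each $\gamma<\alpha$. Write $\Sigma$ as
an increasing union of finite sets $\Sigma(k)$, $k\in\omega$. For a large
regular $\theta$, let $M\prec H(\theta)$ be countable and contain $G$ and
all the objects named so far.

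Let $\mathcal F$ be a finite subset of
$\mathcal L\cup(M\cap\mathcal P(\Sigma))$, with the convention that
$\bigcap\emptyset=\Sigma$. For $n\in\omega$ and $x\in E\cap M$, let
$g_{\mathcal F}(n,x)$ be the least $k$ such that, for every
$r\in\Sigma(n)$, if
\[
\ch(r)\cap\tau(x)\cap\bigcap\mathcal F
\]
is infinite, then it meets $\Sigma(k)\setminus\Sigma(n)$. There are at most
$\aleph_1$ functions $g_{\mathcal F}$, and they have the same countable
domain. Fix a function $h$ that is above each of them at all but finitely
many arguments and satisfies $h(n,x)\geq n$ everywhere.

We now carry out a recursion of length $\omega$. At the start of stage $n$
we have the following objects, all of them in $M$.
\begin{enumerate}
\item[(a)] For $i<n$, an $\alpha_i$-tree $T_i$, a labelling $\ell_i$ of
$T_i$ whose range is a clique contained in $E_i$, and sets
$L_s\subset\Sigma_i$ for $s\in T_i$. These satisfy (1) and (2) with
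$\tau_i$ and $\ell_i$ in place of $\tau$ and $\ell$.
\item[(b)] The forest $\Sigma_n$, which is the disjoint union of
$\Sigma,T_0,\dots,T_{n-1}$, and a branching family $\mathcal L_n$ of at most
$\aleph_1$ subsets of $\Sigma_n$. It contains $\mathcal L$ and all the sets
$L_s$ from (a).
\item[(c)] An uncountable $E_n\subset E$ lying above all the labels from
(a), and a map $\tau_n:E_n\rightarrow\mathcal L_n$. For $\beta\in E_n$ we
have $\tau_n(\beta)\cap\Sigma=\tau(\beta)$, and $\ell_i(s)\in N(\beta)$
whenever $s$ is a leaf of $T_i$ that belongs to $\tau_n(\beta)$.
\item[(d)] A finite $F_n\subset\Sigma_n\setminus\Sigma$ that meets each
$T_i$ in a non-empty subtree. It is contained in $\tau_n(\beta)$ for every
$\beta\in E_n$.
\end{enumerate}
We also maintain that
\begin{enumerate}
\item[(e)] if $i<j<n$, $s\in F_n\cap T_i$ and $t\in F_n\cap T_j$, then
$s\in L_t$.
\end{enumerate}
We begin with $\Sigma_0=\Sigma$, $\mathcal L_0=\mathcal L$, $E_0=E$,
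$\tau_0=\tau$ and $F_0=\emptyset$. Stage $n$ has four steps.

\medskip

\emph{Step 1.} Choose $x_n\in E_n\cap M$ such that, for every finite
$K\subset\Sigma_n$, there are uncountably many $\beta\in E_n$ with
$\tau_n(\beta)\cap K=\tau_n(x_n)\cap K$. Since $\Sigma_n$ is countable, all
but countably many elements of $E_n$ have this property.

\medskip

\emph{Step 2.} If $F_n$ contains no inner node, let $F_n'=F_n$. Otherwise a
bookkeeping device selects an inner node $s\in F_n$, say of $T_i$. The
bookkeeping is arranged so that each inner node in $\bigcup_mF_m$ is
selected infinitely often. By (d) and (e), $s$ belongs to
\[
\tau_n(x_n)\cap\bigcap\{L_t:t\in F_n\cap T_j,\ i<j<n\}.
\]
As $\mathcal L_n$ is branching, so do infinitely many children of $s$. By
(e) again, $L_s$ contains the finite set $F_n\cap\Sigma_i$. By (2), so does
$L_{s'}$ for all but finitely many children $s'$ of $s$. Choose a child
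$s'\notin F_n$ with both properties and let $F_n'=F_n\cup\{s'\}$. In either
case $F_n'\subset\tau_n(x_n)$, and (e) holds for $F_n'$.

\medskip

\emph{Step 3.} Let $k_n=h(n,x_n)$ and $K_n=F_n'\cup\Sigma(k_n)$. The set
\[
E_n'=\{\beta\in E_n:\tau_n(\beta)\cap K_n=\tau_n(x_n)\cap K_n\}
\]
is uncountable, and it is in $M$ because $K_n$ is a finite subset of $M$.
Choose $A\in M$ that is tall in $E_n'$. Apply the inductive hypothesis for
$\alpha_n$ to $\Sigma_n$, $\mathcal L_n$, $A$ and $\tau_n\restriction A$.
By elementarity we obtain $T_n$, $\ell_n$ and $\langle L_s:s\in T_n\rangle$
in $M$. Let $t_n$ be the root of $T_n$. By the observation at the start of
the proof,
\begin{equation}\label{root}
L_{t_n}\cap K_n=\tau_n(x_n)\cap K_n.
\end{equation}
In particular $F_n'\subset L_{t_n}$.

\medskip

\emph{Step 4.} Apply Lemma \ref{many} to $A$, $E_n'$, $T_n$ and $\ell_n$.
We obtain, in $M$, an uncountable $E_{n+1}\subset E_n'$ and prunings
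$\sigma(\beta)$ of $T_n$ for $\beta\in E_{n+1}$. We may assume that
$E_{n+1}$ lies above the range of $\ell_n$. Define
\begin{align*}
\tau_{n+1}(\beta)&=\tau_n(\beta)\cup\sigma(\beta),\\
\mathcal L_{n+1}&=\mathcal L_n\cup\{L_s:s\in T_n\}\cup
   \{\tau_{n+1}(\beta):\beta\in E_{n+1}\},\\
F_{n+1}&=F_n'\cup\{t_n\}.
\end{align*}
We check that $\mathcal L_{n+1}$ is branching. Each of its members meets
$\Sigma_n$ in a member of $\mathcal L_n\cup\{L_s:s\in T_n\}$, and that
family is branching by the inductive hypothesis. This takes care of the
nodes in $\Sigma_n$. A node of $T_n$ can belong only to members of the form
$\tau_{n+1}(\beta)$, and for these we use that the sets $\sigma(\beta)$ form
a branching family. The remaining parts of (a)--(e) follow from the choices
made.

\medskip

This completes the recursion. Let $F=\bigcup_nF_n$. By the bookkeeping, each
$F\cap T_n$ is a pruning of $T_n$. Let $T$ be the $\alpha$-tree obtained by
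placing $F\cap T_n$ above the node $\langle n\rangle$, for each $n$. Label
its leaves using the maps $\ell_n$. By (a) and (c) this is a labelling
$\ell$ with values in $E$.

\begin{claim}
The range of $\ell$ is a clique.
\end{claim}

\begin{proof}[Proof of Claim]
Labels from the same $T_n$ are adjacent by (a). Let $s\in F\cap T_i$ and
$t\in F\cap T_j$ be leaves with $i<j$. By (e) and (1),
$s\in L_t=\tau_j(\ell_j(t))$. By (c), $\ell_i(s)\in N(\ell_j(t))$.
\end{proof}

To a node $s\in F\cap T_n$ we assign the set $L_s\cap\Sigma$. Then (1)
holds, and (2) holds at every inner node other than the root of $T$. If
$m>n$, then $x_m\in E_n'$, and so $\tau(x_m)$ and $\tau(x_n)$ agree on
$\Sigma(k_n)$. Since $k_n\geq n$, the sets $\tau(x_n)$ converge to a set
$L\subset\Sigma$, and
\begin{equation}\label{limit}
L\cap\Sigma(k_n)=\tau(x_n)\cap\Sigma(k_n)\quad\text{for all }n.
\end{equation}
We assign $L$ to the root of $T$. By \eqref{root} and \eqref{limit} the sets
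$L_{t_n}\cap\Sigma$ converge to $L$, so (2) holds at the root. It remains to
prove (3).

\begin{claim}
The family $\mathcal L\cup\{L_s\cap\Sigma:s\in F\}\cup\{L\}$ is branching.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\mathcal F$ be a finite subset of
$\mathcal L\cup\{L_s\cap\Sigma:s\in F\}$. For all large $n$, every member of
$\mathcal F\cup\{\tau(x_n)\}$ is the intersection with $\Sigma$ of a member
of $\mathcal L_n$. Hence $\mathcal F\cup\{\tau(x_n)\}$ is branching for such
$n$. This deals with finite subfamilies that do not include $L$.

Now let $r$ be an inner node in $L\cap\bigcap\mathcal F$. Each
$L_s\cap\Sigma$ is in $M$, so $g_{\mathcal F}$ is one of the functions
considered above. The pairs $(n,x_n)$ are distinct, and therefore
$g_{\mathcal F}(n,x_n)\leq k_n$ for all large $n$. For all large $n$ we also
have $r\in\Sigma(n)$. Then $r\in\tau(x_n)$ by \eqref{limit}, and so
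$\ch(r)\cap\tau(x_n)\cap\bigcap\mathcal F$ is infinite. By the definition of
$g_{\mathcal F}$, this set has an element in
$\Sigma(k_n)\setminus\Sigma(n)$. By \eqref{limit}, that element is in $L$.
Since this holds for all large $n$, the set
$\ch(r)\cap L\cap\bigcap\mathcal F$ is infinite.
\end{proof}

The Proposition follows.
\end{proof}

\begin{theorem}\label{cliques}
If $\mathfrak b>\omega_1$, then every tall graph on $\omega_1$ has cliques
of all countable order types.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} with $\Sigma=\emptyset$,
$\mathcal L=\{\emptyset\}$ and $E=\omega_1$. It gives a clique of order type
$\omega^\alpha$ for each $\alpha<\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
That (1) implies (2) follows from Corollary \ref{pidtall} and Theorem
\ref{cliques}. Clearly (2) implies (3). That (3) implies (1) is Todorcevic's
theorem that $\mathfrak b=\omega_1$ implies
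$\omega_1\not\rightarrow(\omega_1,\omega+2)^2$ \cite[Chapter 2]{T89}.
\end{proof}

\section{Free sets for S-space tasks}

Following \cite{DS}, an S-space task is a family $\{U_\xi:\xi<\omega_1\}$ of
countable subsets of $\omega_1$, with $\xi\in U_\xi$, such that every
uncountable subset of $\omega_1$ has a countable part that cannot be covered
by finitely many of the $U_\xi$. A set $H$ is free for the task if
$\xi\notin U_\eta$ for all distinct $\xi,\eta\in H$. The iterations of
\cite{T83} and \cite{DS} destroy S-spaces by adding uncountable free sets.
We show that these free sets already give the partition relation, with no
appeal to Martin's Axiom.

\begin{theorem}\label{tasks}
If every S-space task has an uncountable free set, then
$\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
\end{theorem}

\begin{proof}
We first observe that $\mathfrak b>\omega_1$. Otherwise there is an S-space
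\cite[Chapter 2]{T89}, and we may take it to be $\omega_1$ with initial
segments open. By regularity each $\xi$ has an open neighborhood $U_\xi$
with countable closure. A countable dense subset of an uncountable set is
not covered by finitely many of these, so they form a task. A free set is a
discrete subspace and is therefore countable, contrary to the hypothesis.

By Theorem \ref{cliques}, it now suffices to show that a graph $G$ with no
uncountable independent set is tall. Let $E$ be uncountable. For
$\beta\in E$ put
\[
U_\beta=\{\beta\}\cup(N(\beta)\cap E\cap\beta).
\]
A free set for this family is independent. So, after identifying $E$ with
$\omega_1$, the family is not an S-space task. Hence there are an
uncountable $A\subset E$ and finite sets $H_\delta\subset E$ such that
$A\cap\delta\subset\bigcup\{U_\beta:\beta\in H_\delta\}$ for all
$\delta<\omega_1$. By pressing down, there are $\gamma<\omega_1$ and an
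uncountable set $D$ such that $H_\delta\cap\delta\subset\gamma$ for all
$\delta\in D$.

Let $Z\subset A\setminus\gamma$ be countably infinite, and let
$\delta\in D$ be above $Z$. The sets $U_\beta$ with $\beta<\gamma$ are
disjoint from $Z$. So there is a $\beta\in H_\delta\setminus\delta$ such
that $Z\cap N(\beta)$ is infinite. Since $\delta$ can be arbitrarily large,
$Z\notin\mathcal I_E$. By Remark \ref{finite}, $A\setminus\gamma$ has a
subset that is tall in $E$.
\end{proof}

We do not know if the combinatorial hypothesis can be replaced by the
topological one.

\begin{question}
If there are no S-spaces, must $\omega_1\rightarrow(\omega_1,\alpha)^2$ hold
for all $\alpha<\omega_1$?
\end{question}

\section{Building a model of $2^{\aleph_0}<2^{\aleph_1}$}

Our last result shows that in Hajnal's theorem CH cannot be weakened to
$2^{\aleph_0}<2^{\aleph_1}$. No large cardinals are needed. The iteration is
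modelled on that of Eisworth, Nyikos and Shelah \cite{ENS}. We use Shelah's
$\aleph_2$-properness isomorphism condition, the $\aleph_2$-p.i.c., only
through the following two results.

\begin{fact}[{\cite[Section 2]{ENS}}]\label{ens}
Assume CH. For any family of P-ideals on $\omega_1$ there is a proper poset
with the $\aleph_2$-p.i.c.\ that adds no new countable sets of ordinals and
forces the following. For each $\mathcal I$ in the family there is an
uncountable $A\subset\omega_1$ such that either
$[A]^{\aleph_0}\subset\mathcal I$ or
$[A]^{\aleph_0}\cap\mathcal I=\emptyset$.
\end{fact}

\begin{fact}[{\cite[Chapter VIII, \S2]{Shelah}}]\label{pic}
Assume CH. Every proper poset of cardinality $\aleph_1$ has the
$\aleph_2$-p.i.c. If
$\langle P_\gamma,\dot Q_\zeta:\gamma\leq\omega_2,\ \zeta<\omega_2\rangle$
is a countable support iteration of proper posets with the
$\aleph_2$-p.i.c., then $P_{\omega_2}$ is proper and has the
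$\aleph_2$-cc, and $P_\gamma$ preserves CH for each $\gamma<\omega_2$.
\end{fact}

\begin{theorem}\label{weakCH}
It is consistent, relative to ZFC, that $2^{\aleph_0}<2^{\aleph_1}$ and
$\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
\end{theorem}

\begin{proof}
Start with a model of CH in which $2^{\aleph_1}\geq\aleph_3$, and iterate
for $\omega_2$ steps with countable support. At a limit stage use the poset
of Fact \ref{ens} for the family of all P-ideals on $\omega_1$. At the other
stages use Hechler forcing. Let $V_\gamma$, for $\gamma\leq\omega_2$, denote
the resulting models.

By Fact \ref{pic}, cardinals are preserved, CH holds in $V_\gamma$ for
$\gamma<\omega_2$, and every subset of $\omega_1$ in $V_{\omega_2}$ belongs
to one of these earlier models. It follows that $V_{\omega_2}$ satisfies
$\mathfrak b=2^{\aleph_0}=\aleph_2<2^{\aleph_1}$. We also recall that, by
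properness, a real in $V_\gamma$ belongs to an earlier model whenever
$\gamma$ has uncountable cofinality.

Work in $V_{\omega_2}$, and let $G$ be a graph on $\omega_1$ with no
uncountable independent set. By Theorem \ref{cliques} it is enough to show
that $G$ is tall. Let $E$ be uncountable. By Lemma \ref{pideal},
$\mathcal I_E$ is a P-ideal. Each intermediate model has only $\aleph_1$
reals, so a closing-off argument gives a $\gamma<\omega_2$ of cofinality
$\omega_1$ such that $G,E\in V_\gamma$ and
\begin{enumerate}
\item for every $\omega$-sequence in $V_\gamma$ of members of
$\mathcal I_E$, some member of $\mathcal I_E\cap V_\gamma$ almost contains
all of its terms,
\item every countable set in $V_\gamma$ that has an infinite subset in
$\mathcal I_E$ has such a subset in $V_\gamma$.
\end{enumerate}
The definition of $\mathcal I_E$ is absolute between these models. So
$\mathcal I_E\cap V_\gamma$ is in $V_\gamma$, and by (1) it is a P-ideal
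there on the set $E$ of size $\aleph_1$. Let $A\subset E$ be the uncountable
set provided for it in $V_{\gamma+1}$ by Fact \ref{ens}. For each
$\delta<\omega_1$ we have $A\cap\delta\in V_\gamma$.

If the first alternative of Fact \ref{ens} held, then every $A\cap\delta$
would be in $\mathcal I_E$, and Lemma \ref{inside} would give an uncountable
independent set. So the second alternative holds. By (2), no $A\cap\delta$
has an infinite subset in $\mathcal I_E$, and hence neither does $A$. By
Remark \ref{finite}, $A$ has a subset that is tall in $E$.
\end{proof}

\end{document}
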